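\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}
\def\Ac{{\cal A}}\def\Bc{{\cal B}}\def\Dc{{\cal D}}\def\Fc{{\cal F}}
\def\Hc{{\cal H}}\def\Oc{{\cal O}}\def\Pc{{\cal P}}
\def\Cb{\mathbb{C}}\def\yb{{\bf y}}
\def\af{\mathfrak{a}}\def\bfr{\mathfrak{b}}\def\gf{\mathfrak{g}}
\def\gl{\mathfrak{gl}}\def\nf{\mathfrak{n}}\def\uf{\mathfrak{u}}
\def\es{\mathsf{e}}\def\fs{\mathsf{f}}\def\gs{\mathsf{g}}\def\hs{\mathsf{h}}
\def\d{\delta}\def\D{\Delta}\def\ve{\varepsilon}\def\Om{\Omega}
\def\ot{\otimes}\def\p{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
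\numberwithin{equation}{section}

\begin{document}
\title{\bf Rankin-Cohen Deformations\\ in Arbitrary Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct a nondegenerate universal deformation formula for the Connes-Moscovici Hopf algebra $\Hc_n$ in every codimension $n$. Every invariant symplectic star product on the affine group lifts to $\Hc_n$, provided that for $n\geq2$ the translations are first multiplied by the deformation parameter. This rescaling cannot be avoided, and all the lifts are equivalent under gauge transformations and automorphisms of $\Hc_n$. In codimension one the formula is an explicit ordered product. On any algebra with a projective structure it gives a deformation isomorphic to the Rankin-Cohen deformation.
\end{abstract}

\section*{Introduction}

A \emph{twist}, or universal deformation formula \cite{GZ}, of a complex Hopf algebra $\Hc$ is a series $F=1\ot1+tF_1+\cdots\in(\Hc\ot\Hc)[[t]]$ such that
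\begin{equation}\label{twist}
\begin{gathered}
(\D\ot\Id)(F)\,(F\ot1)=(\Id\ot\D)(F)\,(1\ot F),\\
(\ve\ot\Id)(F)=(\Id\ot\ve)(F)=1 .
\end{gathered}
\end{equation}
Applying $F$ to $a\ot b$ and then multiplying defines an associative product $a*_Fb$ on $\Ac[[t]]$, for every $\Hc$-module algebra $\Ac$. A series $g=1+O(t)$ in $\Hc[[t]]$ with $\ve(g)=1$ is a \emph{gauge transformation}. It acts as an isomorphism from $*_F$ to $*_{g\cdot F}$, where $g\cdot F:=\D(g)F(g^{-1}\ot g^{-1})$.

Connes and Moscovici \cite[Theorem 10]{CM04} proved that the Rankin-Cohen brackets deform every $\Hc_1$-module algebra endowed with a projective structure. Bieliavsky, Tang and Yao \cite{BTY} recovered this from Fedosov quantization. Tang and Yao \cite{TY} then used Fedosov's method to obtain a twist of $\Hc_1$ itself, with no projectivity assumption. Their product differs from the Rankin-Cohen product, and they suggested on the basis of the first terms that the two should be isomorphic. All of these results concern codimension one. For $n\geq2$ we know of no earlier twists of $\Hc_n$, apart from those coming from the subalgebra $U(\gl_n)$, which leave the transverse coordinates central.

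\medskip
We treat every $n$. Let $\gf$ be the Lie algebra of the affine group of $\Cb^n$, let $U=U(\gf)$, and let $\pi:\Hc_n\to U$ be the Hopf algebra map which kills the $\d$'s. We say that a twist $F$ of $\Hc_n$ is a \emph{lift} of $\bar F:=(\pi\ot\pi)(F)$. A twist $R$ of $U$ is \emph{symplectic} if its bivector $R_1-R_1^{21}\in\wedge^2\gf$ is nondegenerate; these are the invariant symplectic star products on the affine group. Write $R^{(m)}$ for the result of replacing each translation $X_k$ in $R$ by $t^mX_k$. Our main result (Theorems \ref{exist} and \ref{nogo}) is that, for every symplectic $R$ and every integer $m\geq0$,
\begin{equation}\label{main}
R^{(m)}\ \text{lifts to a twist of}\ \Hc_n\quad\Longleftrightarrow\quad n=1\ \text{ or }\ m\geq1 .
\end{equation}
Thus the literal analogue of the codimension one theorem is false for $n\geq2$, but it becomes true when the transverse directions are delayed by one order in $t$. We say that a lift is \emph{of Rankin-Cohen type} if $m$ has the least value allowed by (\ref{main}). Theorem \ref{unique} shows that in each codimension there is exactly one twist of Rankin-Cohen type, up to gauge transformations and Hopf algebra automorphisms. It deforms every $\Hc_n$-module algebra, in particular the crossed product of the frame bundle of $\mathbb R^n$ by any pseudogroup.

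In codimension one the answer has a closed form. If $Y(b)=l\,b$ with $l$ a positive integer, then
\begin{equation}\label{closed}
a*b=\Big(\frac1{1-t(X+l\d_1)}\cdots\frac1{1-t(X+2\d_1)}\;\frac1{1-t(X+\d_1)}\,a\Big)\,b ,
\end{equation}
and the general formula follows by polynomial interpolation in $l$ (Theorem \ref{one}). In the presence of a projective structure this product is isomorphic to $\sum(-t/4)^jRC_j$ (Theorem \ref{proj} and Corollary \ref{cor}). So the associativity of the Rankin-Cohen product is a special case of our result, and we also obtain the isomorphism expected in \cite{TY}. All deformations are formal, and we do not discuss the variants with parameter $\kappa$ in \cite{CM04}.

\medskip
The construction uses Whittaker vectors, in the manner of the fusion operators of \cite{EV}. For the enveloping algebra $U$ this was done by Kalmykov \cite{Ka}, who obtained the rational Cremmer-Gervais twist. The new point is that a suitable $\Cb[t]$-form of $U$ is a left coideal subalgebra of $\Hc_n[t]$, and that this suffices. Uniqueness is proved with a quantum moment map, in the sense of \cite{Xu}, for the Lie algebra of all polynomial vector fields.

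\tableofcontents

\section{Codimension One}

The algebra $\Hc_1$ is generated by $X,Y$ and commuting elements $\d_k$, $k\geq1$, with $[Y,X]=X$, $[Y,\d_k]=k\d_k$ and $[X,\d_k]=\d_{k+1}$. The elements $Y$ and $\d_1$ are primitive, and
$$\D X=X\ot1+1\ot X+\d_1\ot Y .$$
Fix $c\in\Cb$ and a central indeterminate $y$. Define $J(y)\in\Hc_1[y][[t]]$ by
\begin{equation}\label{rec}
J(y-1)=\big(1-t(X+(y+c)\d_1)\big)J(y),\qquad J(0)=1 .
\end{equation}
A polynomial is determined by its first difference and its value at $0$, so there is exactly one solution, found order by order in $t$. Let $J$ be the series obtained from $J(y)$ by replacing each term $h\,y^j$ by $h\ot Y^j$. For $c=0$ it gives (\ref{closed}).

\begin{theorem}\label{one}
$J$ is a twist of $\Hc_1$.
\end{theorem}

\begin{proof}
The counit conditions follow from (\ref{rec}). Write $y$ for $1\ot Y$, and replace the $Y$ in the third tensor factor by a central indeterminate $z$. The two sides of the first identity (\ref{twist}) become
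$$G(z)=\D(J(z))\,J,\qquad G'(z)=J(y+z)\,(1\ot J(z)) .$$
Both equal $J$ at $z=0$. With $Z=X+(z+c)\d_1$ we have $G(z-1)=(1-t\D Z)G(z)$, and it remains to check the same equation for $G'$. Now
$$\D Z=\big(X\ot1+(y+z+c)(\d_1\ot1)\big)+1\ot Z,\qquad (1\ot Z)\,y=(y-1)(1\ot Z).$$
Hence
$$(1-t\D Z)\,J(y+z)=J(y+z-1)\,(1-t\ot Z),$$
and multiplying on the right by $1\ot J(z)$ gives $G'(z-1)$.
\end{proof}

Modulo the $\d_k$ one has $J(y)=(1-tX)^{-y}$, which is the Jordanian twist of \cite{CGG,Og}. Note that the proof does not use the commutativity of the $\d_k$.

\section{Projective Structures}

Let $\d_2'=\d_2-\frac12\d_1^2$. A \emph{projective structure} on an $\Hc_1$-module algebra $\Ac$ is an element $\Om\in\Ac$ such that $\d_2'=\ad\Om$, $\d_k(\Om)=0$ for all $k$, and $Y(\Om)=2\Om$. (The last condition is implicit in \cite{CM04}.) The $X^j(\Om)$ generate a commutative algebra $\Pc$ which is killed by the $\d_k$. We write $L_a,R_a$ for left and right multiplication, and $(x)_j=x(x+1)\cdots(x+j-1)$. The brackets of \cite{CM04} are
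$$RC_j(a,b)=\sum_{p+q=j}\frac{A_p}{p!}(2Y+p)_q(a)\ \frac{B_q}{q!}(2Y+q)_p(b),$$
where $A_0=B_0=1$ and, with $S(X)=-X+\d_1Y$,
\begin{align*}
A_{p+1}&=S(X)A_p-pR_\Om\big(Y-\tfrac{p-1}2\big)A_{p-1},\\
B_{p+1}&=XB_p-pL_\Om\big(Y-\tfrac{p-1}2\big)B_{p-1}.
\end{align*}
Put $RC=\sum(-t/4)^jRC_j$. In this section we take $c=-3/4$.

We begin with $\Om=0$. Then $RC$ is a series over $\Hc_{\rm s}\ot\Hc_{\rm s}$, where $\Hc_{\rm s}=\Hc_1/(\d_2')$. Let $C(z)=1+zC(z)^2$ be the Catalan series, and set
$$c_p(k)=\frac{(2k-1)_{2p}}{4^p\,p!\,(2k)_p},\qquad T_0=\sum_{p\geq0}t^pX^pc_p(Y).$$
The $c_p$ are polynomials, and $\sum c_p(k)z^p=C(z/4)^{2k-1}$. The operator $T_0$ is a form of the Cohen-Manin-Zagier lifting \cite{CMZ}.

\begin{lemma}\label{flat}
In $(\Hc_{\rm s}\ot\Hc_{\rm s})[[t]]$ one has $\D(T_0)\,RC=J\,(T_0\ot T_0)$.
\end{lemma}

\begin{proof}
Represent $(\d_1^iX^p\ot X^q)\,\varphi(Y\ot1,1\ot Y)$ by the polynomial $\zeta^i\xi^p\eta^q\varphi(k,l)$. Put $x=k+\xi\p_\xi$ and $y=l+\eta\p_\eta$. Left multiplication by $X\ot1$, $1\ot Y$, $\D X$ and $\D Y$ is given respectively by
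$$\xi+\tfrac12\zeta^2\p_\zeta,\qquad y,\qquad \es=\xi+\eta+\tfrac12\zeta^2\p_\zeta+\zeta y,\qquad \hs=x+y+\zeta\p_\zeta .$$
Define
$$\fs_\xi=\tfrac12\xi\p_\xi^2+k\p_\xi,\quad \fs_\eta=\tfrac12\eta\p_\eta^2+l\p_\eta,\quad \fs=\fs_\xi+\p_\zeta,\quad \gs=\fs_\eta-\p_\zeta .$$
Then $[\fs,\es]=\hs$, $[\hs,\es]=\es$ and $[\gs,\es]=\zeta\gs$. With $q(y)=\frac12y(y-\frac12)$ one has
\begin{equation}\label{cp}
p\big(k+\tfrac{p-1}2\big)c_p(k)=q(k+p-1)\,c_{p-1}(k).
\end{equation}

Call the two sides of the lemma $A$ and $B$. By the normal ordering formula for $S(X)^p$ in \cite[Lemma 1]{CM04}, $RC_j$ is $(2k)_j(2l)_j$ times the coefficient of $s^j$ in
$$e^{s\zeta/2}\,\sum_p\frac{(-s\xi)^p}{p!\,(2k)_p}\,\sum_p\frac{(s\eta)^p}{p!\,(2l)_p}.$$
So $\fs$ and $\gs$ kill $RC_j$. Since $A=\sum(-t/4)^jt^pc_p(k+l+j)\,\es^pRC_j$, the commutation rules and (\ref{cp}) give $\gs A=0$ and $\fs A=t\,q(\hs)A$.

On the other side put $w=1-t\xi$ and $\tau=C(t\xi/4)^{2k-1}C(t\eta/4)^{2l-1}$. By (\ref{cp}), $\fs_\xi\tau=tq(x)\tau$ and $\fs_\eta\tau=tq(y)\tau$. We have $B=j(y)\tau$, where
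$$j(y)=\sum_{r\geq0}\frac{(t\zeta)^r}{r!}\,q(y)q(y+1)\cdots q(y+r-1)\,w^{-y-r}.$$
Indeed $j(0)=1$, and (\ref{rec}) reduces to $q(y+r-1)-q(y-1)=r(y+c+\frac{r-1}2)$. From $\p_\zeta j(y)=tq(y)j(y+1)$ and $\fs_\eta\, j(y)=j(y+1)\fs_\eta$ we get $\gs B=0$.

A solution of $\gs A=0$ is determined by its value at $\zeta=0$. At $\zeta=0$, both $A$ and $B$ are killed by $\fs_\xi+\fs_\eta-tq(x+y)$. For $A$ this follows from the two equations above. For $B=w^{-y}\tau$, both $(\fs_\xi+\fs_\eta)B$ and $tq(x+y)B=tw^{-y}q(x+y/w)\tau$ are equal to
$$t\,w^{-y}\Big(q(x)+\frac yw\,x+\frac{y(y+1)(1-w)}{2w^2}+\frac{q(y)}w\Big)\tau .$$
As $\fs_\eta\eta^p=p(l+\frac{p-1}2)\eta^{p-1}$, a solution of this last equation is determined by its value at $\eta=0$. Finally, at $\zeta=\eta=0$, with $z=t\xi/4$ and $C=C(z)$,
$$A=\sum_j\frac{(2l)_j}{j!}\,z^jC^{2k+2l+2j-1}=C^{2k-1}\Big(\frac C{1-zC^2}\Big)^{2l}=C^{2k-1}(1-4z)^{-l}=B .\qedhere$$
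\end{proof}

In particular $T_0^{-1}\cdot J$ is a twist of $\Hc_1$ whose image over $\Hc_{\rm s}$ is exactly $RC$. We now allow an arbitrary $\Om$.

\begin{theorem}\label{proj}
Let $\Ac$ have a projective structure. There is an operator $T=1+O(t)$ on $\Ac[[t]]$, whose coefficients are polynomials in $X$, $Y$ and the $L_{X^j(\Om)}$, such that
$$T(RC(a,b))=T(a)*_JT(b).$$
\end{theorem}

\begin{proof}
We use the invariance under inner perturbations \cite[Lemma 6]{CM04}. Suppose that $Y(\rho)=\rho$, and that $\rho$ and $\Om$ lie in a commutative $\Hc_1$-stable subalgebra killed by the $\d_k$. Then $X+L_\rho Y$, $Y$ and $\d_1+\ad\rho$ define a new action, with projective structure $\Om+X(\rho)+\frac12\rho^2$ and with the same brackets $RC_j$.

We may assume that $\Ac$ is unital. Let $\Ac'$ be the free product of $\Ac$ and the polynomial algebra $\Pc[\rho_1,\rho_2]$, amalgamated over $\Pc$. It contains $\Ac$ as a retract. The action and the projective structure extend to $\Ac'$ by
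$$Y(\rho_i)=\rho_i,\qquad \d_k(\rho_i)=0,\qquad X(\rho_i)=-\Om-\tfrac12\rho_i^2 .$$
Let $\Hc_1$ act entrywise on $M_3(\Ac')$, with matrix units $e_{ij}$, $0\leq i,j\leq2$, and perturb the action by $\rho=\diag(0,\rho_1,\rho_2)$. Write $*$ for the product $*_J$ of the new action. The new projective structure is $\diag(\Om,0,0)$, and $RC$ is still the matrix extension of the product $RC$ on $\Ac'$. The action on the corner $\Ac'e_{00}$ is unchanged, and Lemma \ref{flat} applies to the lower $2\times2$ corner.

Since $X$ and $Y$ kill the $e_{ij}$, these are matrix units for $*$ as well, and $T_0$ fixes them. Hence, for $i=1,2$, the formula
$$T_i(a)\,e_{00}=e_{0i}*T_0(a\,e_{ii})*e_{i0}$$
defines a homomorphism $T_i$ from $(\Ac'[[t]],RC)$ to $(\Ac'[[t]],*_J)$. Lemma \ref{flat} also gives $T_0(ae_{22})=e_{21}*T_0(ae_{11})*e_{12}$, so $T_1=T_2$.

By construction, each coefficient of $T_i(a)$ is a sum of terms $P\,X^pY^q(a)$, with $P\in\Pc[\rho_i]$ independent of $a$. Take $a\in\Ac$, and apply to $T_1(a)=T_2(a)$ the endomorphism of $\Ac'$ which fixes $\Ac$ and $\rho_1$ and kills $\rho_2$. It fixes the left side and sets $\rho_2=0$ in the right side. So the restriction $T$ of $T_1$ to $\Ac$ has the required form.
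\end{proof}

\section{Arbitrary Codimension}

We recall the structure of $\Hc_n$ from \cite{CM98,MR}. The Lie algebra $\gf$ is spanned by the matrix units $E_{ij}$ with $1\leq i\leq n$ and $1\leq j\leq n+1$. One writes $X_i=E_{i,n+1}$, and $Y_i^j=E_{ij}$ for $j\leq n$. The algebra $\Hc_n$ contains $U$ as a subalgebra. It also contains a commutative Hopf subalgebra $\Fc$, generated by primitive elements $\d^i_{jk}=\d^i_{kj}$ and their iterated commutators with the $X_l$. One has $[\gf,\Fc]\subset\Fc$, and multiplication $\Fc\ot U\to\Hc_n$ is bijective. The $Y_i^j$ are primitive and, summing over $i$ and $j$,
\begin{equation}\label{cop}
\D X_k=X_k\ot1+1\ot X_k+\d^i_{jk}\ot Y_i^j .
\end{equation}
Each $a_0\in\GL_n(\Cb)$ acts by a Hopf algebra automorphism $\Ad_{a_0}$.

Write $\gf=\uf\oplus\bfr$, where $\uf$ is spanned by the $E_{ij}$ with $i<j$ and $\bfr$ by those with $i\geq j$. Let $\psi(A)=\sum_iA_{i,i+1}$. This linear form vanishes on $\bfr$ and on $[\uf,\uf]$. For $B\in\bfr$ and $i<j$ one has $\psi([B,E_{ij}])=B_{j-1,i}-B_{j,i+1}$, where $B_{n+1,\,i+1}=0$. Therefore $\psi([B,u])$ is a perfect pairing of $\bfr$ with $\uf$, and the basis dual to the $E_{ij}$ is
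$$b^{ij}=\sum_{s=0}^{i-1}E_{j-1-s,\,i-s},\qquad 1\leq i<j\leq n+1 .$$
In particular $b^{n,n+1}$ is the identity matrix $I\in\gl_n$.

Fix $m\geq0$, with $m\geq1$ if $n\geq2$. For $u\in\uf$ put
$$p_u=t\,u^{(m)}-\psi(u)\in\Hc_n[t].$$
Let $\Dc$ be the $\Cb[t]$-algebra generated by $\bfr$ and the $p_u$. If $B\in\bfr$ and $[u,B]=u'+B'$ with $u'\in\uf$, $B'\in\bfr$, then
\begin{equation}\label{rel}
[p_u,B]=\psi([u,B])+p_{u'}+tB' .
\end{equation}
Moreover $[p_u,p_v]=t\,p_{[u,v]}$ for $u,v\in\uf$. By the Poincar\'e-Birkhoff-Witt theorem, the left $\Dc$-module $M=\Dc/\sum_u\Dc p_u$ is identified with $U(\bfr)[t]$. The $p_u$ induce commuting operators $\bar p_u$ on $M/tM=U(\bfr)$.

\begin{lemma}\label{kos}
The common kernel of the $\bar p_u$ is $\Cb$. If a linear map $\omega:\uf\to U(\bfr)$ satisfies $\bar p_u\omega(v)=\bar p_v\omega(u)$, then $\omega(u)=\bar p_uw$ for some $w\in U(\bfr)$.
\end{lemma}

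\begin{proof}
By (\ref{rel}) and induction, $\bar p_u$ lowers the filtration of $U(\bfr)$ by one. On the associated graded algebra $S(\bfr)$ it induces the derivation $B\mapsto\psi([u,B])$. As the pairing is perfect, these are all the constant vector fields. Both claims now follow from the polynomial Poincar\'e lemma, by induction on the degree.
\end{proof}

The hypothesis on $m$ is used only in the following observation. It ensures that $t^mY_i^j\in\Dc$ for all $i,j$; for $n=1$ this holds because $Y\in\bfr$. By (\ref{cop}), it follows that
\begin{equation}\label{key}
\D(\Dc)\subset\Hc_n\ot\Dc,\qquad \D p_u-1\ot p_u\in t\,(\Hc_n\ot\Dc).
\end{equation}
Hence $\Dc$ acts through the iterated coproduct on
$$N_r=(\Hc_n^{\ot r}\ot U(\bfr))[[t]],\qquad r\geq0,$$
the $t$-adic completion of $\Hc_n^{\ot r}\ot M$, and $p_u$ acts as $1\ot\bar p_u$ modulo $t$. A \emph{Whittaker vector} is an element killed by all the $p_u$.

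\begin{lemma}\label{wh}
The map $\Id\ot\ve$ is a bijection from the Whittaker vectors of $N_r$ onto $\Hc_n^{\ot r}[[t]]$.
\end{lemma}

\begin{proof}
By Lemma \ref{kos}, the lowest coefficient of a Whittaker vector lies in $\Hc_n^{\ot r}\ot1$. This proves injectivity.

For surjectivity, start from $w=h\ot1$, and suppose that $p_uw=t^k\omega(u)+O(t^{k+1})$ for all $u$, with $k\geq1$. The relation $[p_u,p_v]=tp_{[u,v]}$ gives $\bar p_u\omega(v)=\bar p_v\omega(u)$. So $\omega(u)=\bar p_uw'$, and we can take $(\Id\ot\ve)(w')=0$. Replace $w$ by $w-t^kw'$ and repeat.
\end{proof}

Let $J\in N_1$ be the Whittaker vector with $(\Id\ot\ve)(J)=1$. For $n=1$ and $m=0$ the equation $p_XJ=0$ is (\ref{rec}) with $c=0$, so the notation is consistent.

\begin{proposition}\label{fusion}
$J$ is a twist of $\Hc_n$. It is a lift of $K^{(m)}$, where $K$ is a symplectic twist of $U$ with $K_1=\sum_{i<j}E_{ij}\ot b^{ij}$.
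\end{proposition}

\begin{proof}
We have $J=1\ot1+O(t)$. The element $(\ve\ot\Id)(J)$ is a Whittaker vector of $N_0$ with counit $1$, so it equals $1$.

The map $\D\ot\Id:N_1\to N_2$ is $\Dc$-linear, and so is right multiplication by $J\ot1$ on $N_2$. Hence $(\D\ot\Id)(J)(J\ot1)$ is a Whittaker vector. Since $J$ is a Whittaker vector, $b\mapsto\D(b)J$ is a $\Dc$-linear map $M\to N_1$. Tensoring it with $\Hc_n$ gives a $\Dc$-linear map $N_1\to N_2$, which sends $J$ to $(\Id\ot\D)(J)(1\ot J)$. So this too is a Whittaker vector. Both vectors have image $J$ under $\Id\ot\Id\ot\ve$, and by Lemma \ref{wh} they are equal.

The same construction applies to the Hopf algebra $U$ for every $m\geq0$, since the last term of (\ref{cop}) is then absent. Let $K$ be the result for $m=0$. Both $K^{(m)}$ and $\bar J$ are normalized solutions of $(tu^{(m)}\ot1+1\ot p_u)w=0$, so they coincide. The terms of order $t$ for $m=0$ read $(1\ot\bar p_u)K_1=-u\ot1$, which gives $K_1$.
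\end{proof}

Up to conventions, $K$ is the twist of \cite{Ka}. Its bivector is, up to sign, the inverse of the form $d\psi$. The next lemma reduces the general case to this one.

\begin{lemma}\label{normal}
\begin{itemize}
\item[$1^0$.] The forms $\xi\in\gf^*$ with $d\xi$ nondegenerate make up one orbit of the affine group $\GL_n(\Cb)\ltimes\Cb^n$.
\item[$2^0$.] Symplectic twists of $U$ with the same bivector are gauge equivalent.
\item[$3^0$.] Every symplectic twist is of the form $g\cdot\Ad_a(K)$, with $a$ in the affine group. For $n=1$ one can take $a\in\GL_1(\Cb)$.
\end{itemize}
\end{lemma}

\begin{proof}
The forms in $1^0$ make up a Zariski open set, hence a connected set, in which every orbit is open.

Next, $I$ acts trivially on cohomology, so $H^2(\gf)=H^2(\gl_n)=0$. The gauge classes of twists with a given nondegenerate bivector are parametrized by formal series with coefficients in $H^2(\gf)$; see \cite{ESW}, which builds on \cite{Dr}. This proves $2^0$.

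The inverse of the bivector of a symplectic twist is a $2$-cocycle, hence a coboundary, and $3^0$ follows. For $n=1$ the space $\wedge^2\gf$ is a line, on which $\GL_1$ acts by scaling.
\end{proof}

\begin{theorem}\label{exist}
Let $R$ be a symplectic twist of $U$. If $n=1$ or $m\geq1$, then $R^{(m)}$ lifts to a twist of $\Hc_n$.
\end{theorem}

\begin{proof}
Let $a=a_0e^Z$, where $a_0\in\GL_n(\Cb)$ and $Z=\sum z^kX_k$, with $Z=0$ if $m=0$. Let $g\in U[[t]]$ be a gauge transformation. The operation
\begin{equation}\label{move}
F\longmapsto g^{(m)}\cdot\Ad_{a_0}\big(e^{t^mZ}\cdot F\big)
\end{equation}
takes lifts of $R'^{(m)}$ to lifts of $(g\cdot\Ad_aR')^{(m)}$, for any twist $R'$ of $U$. Apply it to $J$, and use Lemma \ref{normal}.
\end{proof}

\section{Optimality and Uniqueness}

We shall test twists on an infinitesimal version of the defining action of $\Hc_n$. Identify the frame bundle of $\mathbb R^n$ with the affine group, with coordinates $(x,\yb)$ and unit $o$. Then $X_k=\yb_k^\lambda\,\p/\p x^\lambda$ and $Y_i^j=\yb_i^\lambda\,\p/\p\yb_j^\lambda$ are the left invariant vector fields. Let $\Oc$ be the algebra of complex formal functions at $o$.

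Let $W=\af\oplus\nf$ be the Lie algebra of polynomial vector fields on $\Cb^n$. Here $\af$ consists of the affine fields and $\nf$ of the fields vanishing to second order at $0$. Let $E=\sum x^i\p_i$. A field $v\in W$ acts on $\Oc$ through its prolongation $\tilde v$, and
\begin{equation}\label{prol}
[Y_i^j,\tilde v]=0,\qquad [X_k,\tilde v]_o=\p_j\p_kv^i(0)\,(Y_i^j)_o .
\end{equation}
The $\tilde v$ with $v\in\nf$ vanish at $o$, and those with $v\in\af$ span the tangent space. A linear map $\nu:W\to\Oc$ is \emph{equivariant} if $\nu([u,v])=\tilde u(\nu(v))$ for $u\in\af$. Such a map is determined by the linear form $v\mapsto\nu(v)(o)$.

In the action of $\Hc_n$ on the crossed product by diffeomorphisms \cite{CM98,MR}, the elements of $\gf$ differentiate the coefficient functions. An element $\phi\in\Fc$ multiplies $fU^*_\varphi$ by a function $\eta_\phi(\varphi)$ of a finite jet of $\varphi$. Taking Taylor coefficients along products of flows makes
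$$\Bc=\Oc\rtimes U(W)$$
an $\Hc_n$-module algebra, in which $\gf$ acts on the factor $\Oc$ and $\phi(fw)=\sum f\,w_{(1)}(\eta_\phi)\,w_{(2)}$. The action on $\Oc$ factors through $\pi$, and the elements of $\af$ are invariant. If $\ve(h)=0$, then $v\mapsto h(v)$ is an equivariant map $W\to\Oc$.

The subalgebra $\Bc_0=\Oc\rtimes U(\nf)$ is stable, and has the character $\ev(fw)=f(o)\ve(w)$. By \cite{CM98,MR}, $\Fc$ is the algebra of polynomial functions on the group of formal diffeomorphisms tangent to the identity. So the pairing $\langle h,a\rangle=\ev(h(a))$ identifies $\Fc$ with the graded dual of $U(\nf)$, and $\Hc_n=\Fc\ot U$ with a space of linear forms on $\Bc_0$. The coproduct is dual to the product of $\Bc_0$.

For any twist $F$, with product $*$ on $\Bc[[t]]$, these facts give
\begin{equation}\label{Dk}
[v,f]_*=D_v(f),\qquad [v,w]_*=[v,w]+\kappa(v,w)
\end{equation}
for $v,w\in W$ and $f\in\Oc$. Here $D_v=\tilde v+O(t)$ is a derivation of $(\Oc[[t]],*)$, and $\kappa(v,w)\in t\Oc[[t]]$. For $u\in\af$ one has $D_u=\tilde u$ and $\kappa(u,\cdot)=0$.

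\begin{theorem}\label{nogo}
Let $n\geq2$, and let $F$ be any twist of $\Hc_n$. The bivector $r$ of $\bar F$ lies in $\wedge^2\gl_n$. In particular $\bar F$ is not symplectic.
\end{theorem}

\begin{proof}
Since $D_v$ is a derivation, $\tilde v$ preserves the left invariant Poisson tensor $r$. Let $A_k\in\gf$ be the contraction of $r$ with the coordinate dual to $X_k$. Take $v=\frac12(x^k)^2\p_i$. By (\ref{prol}), the vanishing of the Lie derivative at $o$ reads $Y_i^k\wedge A_k=0$. As $i$ takes at least two values, $A_k=0$.
\end{proof}

From now on $m=0$ if $n=1$, and $m=1$ if $n\geq2$. The twists of Rankin-Cohen type are the lifts of the $R^{(m)}$ with $R$ symplectic. We write $\{\,,\}$ for the Poisson bracket of $R$, and $\Oc((t))=\Oc[[t]][t^{-1}]$.

\begin{lemma}\label{moment}
Let $F$ be of Rankin-Cohen type.
\begin{itemize}
\item[$1^0$.] The centre of $(\Oc((t)),*)$ is $\Cb((t))$.
\item[$2^0$.] There is $P\in t^{-1-m}\Oc[[t]]$, depending only on $\bar F$, with $[P,\cdot\,]_*=\p_1$ on $\Oc$.
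\item[$3^0$.] There is a unique linear map $\mu=\mu_F:W\to\Oc((t))$ such that $v\mapsto v-\mu(v)$ is a Lie algebra homomorphism into the $*$-centralizer of $\Oc$. It is equivariant, takes values in $t^{-1-m}\Oc[[t]]$, and satisfies
\begin{equation}\label{mu}
\mu([\p_1,v])=-D_v(P),\qquad \mu([v,w])=[\mu(v),\mu(w)]_*-\kappa(v,w).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
The substitution $\sigma f(x,\yb)=f(t^mx,\yb)$ is an injective homomorphism from $*$ to $*_R$. If $f$ is central, then $\sigma f$ commutes with all the coordinates for $*_R$. Its first nonconstant coefficient would then Poisson commute with them, which is impossible. This proves $1^0$.

The lowest term of a derivation of $*_R$ is a Poisson vector field, hence a Hamiltonian one. Subtracting and iterating, we get $\p_1=[Q,\cdot\,]_{*_R}$ with $Q\in t^{-1}\Oc[[t]]$. The fields $\p_j$ and $\tilde E$ are derivations of $*_R$, with $[\p_j,\p_1]=0$ and $[\tilde E,\p_1]=-\p_1$. So $\p_jQ$ and $\tilde EQ+Q$ are constants. Applying $\p_j$ to the latter gives $2\p_jQ=0$. Thus $\sigma Q=Q$, and $P=t^{-m}Q$ proves $2^0$.

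Now $D_{[\p_1,v]}=[\p_1,D_v]=-[D_v(P),\cdot\,]_*$. Since $[\p_1,W]=W$, every $D_v$ is inner. The centralizer of $\Oc$ in the Lie algebra $W\oplus\Oc((t))$ is therefore a central extension of $W$ by $\Cb((t))$. It splits uniquely, because $H^1(W)=H^2(W)=0$ by the Gelfand-Fuks theorem \cite{Fu}. (That theorem applies to polynomial fields and arbitrary cochains, since only cochains of weight zero for $E$ contribute.)

The second formula in (\ref{mu}) restates the homomorphism property. For $v\in\af$ it gives equivariance. Hence $\mu([\p_1,v])=[P,\mu(v)]_*=-D_v(P)$, which also bounds the pole.
\end{proof}

By $1^0$, the twist $J$ is not gauge equivalent to any twist of $U(\gl_n)$, since the latter leave the $x^i$ central.

\begin{lemma}\label{cob}
Let $\gamma\in\ker\ve\ot\ker\ve\subset\Hc_n\ot\Hc_n$ satisfy
$$(\D\ot\Id)\gamma+\gamma\ot1=(\Id\ot\D)\gamma+1\ot\gamma .$$
Suppose that, as a bilinear form on $\Bc_0$, it vanishes on $\Oc\times\Oc$ and is symmetric on $\Oc+\nf$. Then $\gamma=\D h-h\ot1-1\ot h$, where $h\in\Hc_n$ annihilates $\Oc$ and $W$.
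\end{lemma}

\begin{proof}
The cocycle $\gamma$ defines an associative unital product on $\Bc_0\oplus\Cb$,
$$(a,\lambda)(b,\lambda')=\big(ab,\ \ev(a)\lambda'+\lambda\ev(b)+\gamma(a,b)\big).$$
By hypothesis, the elements $(f,0)$ and $(v,0)$, for $f\in\Oc$ and $v\in\nf$, satisfy the defining relations of $\Bc_0$. We get a homomorphism $a\mapsto(a,\langle h,a\rangle)$, for a linear form $h$ which vanishes on $\Oc+\nf$ and has coboundary $\gamma$.

For $w\in U(\nf)$ we have $\langle h,vw\rangle=\gamma(v,w)$ and $\langle h,fw\rangle=f(o)\langle h,w\rangle+\gamma(f,w)$. The first formula shows that $h$ vanishes on $U(\nf)$ in high degree, and the second then shows that $h\in\Hc_n$. Finally $\pi(h)=0$, and the equivariant map $v\mapsto h(v)$ vanishes at $o$, hence identically.
\end{proof}

\begin{theorem}\label{unique}
Let $F$ and $F'$ be twists of $\Hc_n$ of Rankin-Cohen type.
\begin{itemize}
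\item[$1^0$.] $F'$ is obtained from $F$ by gauge transformations and Hopf algebra automorphisms of $\Hc_n$.
\item[$2^0$.] If $n=1$ and $F_1'-F_1$ is a coboundary $\D h-h\ot1-1\ot h$, then gauge transformations suffice.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{normal} and (\ref{move}) we may assume that $\bar F=\bar F'=K^{(m)}$. We shall modify $F$, keeping $\bar F$ fixed, until it equals $F'$. Put
$$\nu=\mu_{F'}-\mu_F=\sum_k t^k\nu_k .$$
By (\ref{mu}), $\nu([\p_1,v])=(D_v-D'_v)(P)$. Hence $\nu_k=0$ for $k<-m$. Also, for fixed $k$, we have $\nu_k(v)(o)=0$ for homogeneous $v$ of large degree. For $u\in\af$ the element $\nu(u)$ is central, and by equivariance $\nu$ vanishes on $[\af,\af]$. So
$$\nu(u)=c\,\dv u\quad(u\in\af),\qquad\text{with}\quad c\in t^{-m}\Cb[[t]].$$

We shall use the following consequence of Lemma \ref{moment}. Suppose that an isomorphism from $*_F$ to $*_{F''}$ fixes $\Oc$ pointwise and sends each $v\in W$ to $v-\beta(v)$, with $\beta(v)\in\Oc[[t]]$. Then
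\begin{equation}\label{shift}
\bar F''=\bar F,\qquad \mu_{F''}=\mu_F+\beta .
\end{equation}

\smallskip\noindent\emph{Step 1: the pole of $c$, for $n\geq2$.}
Put $\lambda=\mu_F(E)(o)$. It suffices to show that the residue of $\lambda$ can be changed at will. By equivariance, $\mu_F(\p_i)$ does not depend on $x$, and
$$\mu_F(E)=\lambda+\sum_ix^i\mu_F(\p_i).$$
Write $\mu_F(\p_i)=t^{-2}Q_i+\cdots$. Applying $\sigma$ to $[\mu_F(\p_i),x^n]_*=\p_ix^n$ gives $\{Q_i,x^n\}=\p_ix^n$. By the formula for $K_1$, the value of the left side at $o$ is $-b^{n,n+1}(Q_i)(o)=-\tilde E(Q_i)(o)$. This equals $Q_i(o)$, by equivariance. Hence $Q_n(o)=1$, and $Q_i(o)=0$ for $i<n$.

Given $s\in\Cb$, Lemma \ref{normal} provides $a=a_0e^Z$ with $\psi\circ\Ad_a^{-1}=\psi+s\tr$. Evaluating at $I$ gives $z^n=ns$ for the last coordinate of $Z$. As $a$ fixes $d\psi$, we have $K=g\cdot\Ad_aK$ for some $g$. So the operation (\ref{move}) preserves $\bar F$, and we follow $\lambda$ through its three stages.

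A gauge transformation in $U[[t]]$ fixes $E$, so it acts on $\mu_F(E)$ as a differential operator. Thus $e^{tZ}$ adds $t\sum z^i\mu_F(\p_i)(o)=ns/t+O(1)$ to $\lambda$. The automorphism $\Ad_{a_0}$ is implemented on $\Bc$ by conjugation on the affine group together with a linear change of variables in $W$. This fixes $o$ and $E$, hence $\lambda$. In $g^{(1)}$, the terms without any $X_k$ do not change $\lambda$. The other terms are divisible by $t^2$, so they change it by $O(1)$. We may therefore assume that $c\in\Cb[[t]]$.

\smallskip\noindent\emph{Step 2: removal of $c$.}
Let $\Lambda=(\det\yb)^c$. Then $h(\Lambda)=\chi(h)\Lambda$ for a character $\chi:\Hc_n\to\Cb[[t]]$. Define automorphisms $\iota_0$ of $\Bc[[t]]$ and $\iota$ of $(\Bc[[t]],*)$ by
$$\Lambda\,\iota_0(a)=a\Lambda,\qquad \Lambda*\iota(a)=a*\Lambda .$$
The second equation says that $g_2\,\iota=\iota_0\,g_1$, where $g_1=(\Id\ot\chi)F$ and $g_2=(\chi\ot\Id)F$. Moreover $h\,\iota_0=\iota_0\,\tau(h)$, where $\tau(h)=\sum\chi(Sh_{(1)})\,h_{(2)}\,\chi(h_{(3)})$. Hence $\iota=\iota_0\,g$ for the gauge transformation $g=\tau(g_2^{-1})g_1$.

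It follows that $\iota_0^{-1}=g\,\iota^{-1}$ is an isomorphism from $*_F$ to $*_{g\cdot F}$. It fixes $\Oc$ and sends $v$ to $v-c\dv v$. By (\ref{shift}), replacing $F$ by $g\cdot F$ makes $\nu$ vanish on $\af$.

\smallskip\noindent\emph{Step 3: the pole of $\nu$, for $n\geq2$.}
Since $[\nu(v),\cdot\,]_*=D'_v-D_v=O(t)$, the function $\nu_{-1}(v)$ is a Casimir function of the bivector $\sum_{i<j\leq n}E_{ij}\wedge b^{ij}$ of $K^{(1)}$. The matrices occurring in this sum are a basis of the span of the $Y_i^j$ with $i<n$. So these $Y_i^j$ kill $\nu_{-1}(v)$. By equivariance, the form $\nu_{-1}(\cdot)(o)$ then vanishes on $[x^j\p_i,W]$ for $i<n$.

These commutators span a space containing $\nf$. Indeed, a monomial field is a multiple of its commutator with some $x^i\p_i$, $i<n$, unless it is of the form $(x^n)^dx^k\p_k$ (no summation). For $d\geq1$ and $i<n$ the remaining fields are obtained from
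\begin{align*}
[x^n\p_i,\ (x^n)^{d-1}(x^i)^2\p_i]&=2(x^n)^dx^i\p_i,\\
[x^n\p_i,\ (x^n)^dx^i\p_n]&=(x^n)^{d+1}\p_n-(x^n)^dx^i\p_i .
\end{align*}
Hence $\nu_{-1}=0$.

\smallskip\noindent\emph{Step 4: the constant term of $\nu$.}
By (\ref{mu}),
$$\nu([v,w])=D'_v\nu(w)-D_w\nu(v)-(\kappa'-\kappa)(v,w).$$
Reducing modulo $t$ and evaluating at $o$ shows that $\nu_0(\cdot)(o)$ vanishes on $[\nf,\nf]$. It is therefore given by a primitive element $p\in\Fc$, and $p(v)=\nu_0(v)$ on $W$ by equivariance. The operator $p$ is locally nilpotent on $\Bc$, and $\ad p$ is locally nilpotent on $\Hc_n$. So $\alpha=\exp(-\ad p)$ is a Hopf algebra automorphism, and $e^{-p}$ is an isomorphism from $*_F$ to $*_{\alpha(F)}$. By (\ref{shift}), replacing $F$ by $\alpha(F)$ makes $\nu_0=0$.

\smallskip\noindent\emph{Step 5: conclusion.}
For each $k\geq1$ choose $\phi_k\in\Fc\cap\ker\ve$ which restricts to the form $\nu_k(\cdot)(o)$ on $\nf$. By equivariance $\phi_k(v)=\nu_k(v)$ on $W$. The gauge transformation $1-\sum t^k\phi_k$ then achieves $\mu_F=\mu_{F'}$, by (\ref{shift}). Consequently $D=D'$ and $\kappa=\kappa'$.

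If $F'-F=t^k\gamma+O(t^{k+1})$, then $\gamma$ now satisfies the hypotheses of Lemma \ref{cob}. The resulting gauge transformation $1+t^kh$ changes neither $\bar F$ nor $\mu_F$, and makes $F\equiv F'$ modulo $t^{k+1}$. The product of these transformations converges $t$-adically, which proves $1^0$.

\smallskip
Under the hypothesis of $2^0$ the two bivectors agree, so a gauge transformation gives $\bar F=\bar F'$. The form of this common twist was used only in Steps 1 and 3, which are void for $n=1$. Gauge transformations preserve the hypothesis, so it is enough to show that $\nu_0=0$ in Step 4.

We may take $\ve(h)=0$. The element $Z=\pi(h)$ is primitive, so it lies in $\gf$. The terms of order $t$ in $[\nu(v),f]_*=(D'_v-D_v)f$ give $\{\nu_0(v),f\}=[Z,\tilde v]f$. The field $[Z,\tilde v]$ is vertical, while $\{\,,\}$ is a nonzero multiple of $X\wedge Y$. Hence $Y\nu_0(v)=0$. At $o$ this says that $\nu_0([E,v])(o)=0$, and $[E,\nf]=\nf$. So $\nu_0=0$.
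\end{proof}

\begin{corollary}\label{cor}
Let $F$ be a twist of $\Hc_1$ such that $F_1$ is cohomologous to $RC_1=S(X)\ot2Y+2Y\ot X$. On every algebra with a projective structure, $*_F$ is isomorphic to $\sum t^jRC_j$, by an operator built from $\Hc_1$ and $\Om$.
\end{corollary}

\begin{proof}
Replace $t$ by $-t/4$. For every $c$, the term $J_1$ is cohomologous to $-\frac14RC_1$: the difference is the coboundary of $\frac12XY+(c+\frac12)X$. Now apply Theorem \ref{unique}, $2^0$, and Theorem \ref{proj}.
\end{proof}

This gives the isomorphism suggested in \cite{TY}. It also shows that the twists of Theorem \ref{one} for different values of $c$ are gauge equivalent.

\section{Appendix: Explicit Formulas}

In codimension one, with $c=0$, the recursion (\ref{rec}) gives
\begin{align*}
J_1&=X\ot Y+\tfrac12\,\d_1\ot(Y)_2,\\
J_2&=\tfrac12X^2\ot(Y)_2+\tfrac12\,\d_1X\ot(Y)_2(Y+1)\\
&\qquad+\tfrac18\,\d_1^2\ot(Y)_2(Y+1)_2+\tfrac16\,\d_2'\ot(Y)_3 .
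\end{align*}
The isomorphism of Theorem \ref{proj} begins with
$$T=1+\frac t4X(2Y-1)+\frac{t^2}{48}\Big(3X^2(2Y-1)+L_\Om\,Y(2Y+1)\Big)(Y+1)+O(t^3).$$
In codimension two, with $m=1$ and $I=Y_1^1+Y_2^2$, the twist of Proposition \ref{fusion} has
$$J_1=Y_1^2\ot Y_1^1+\d^1_{12}\ot Y_2^1+\d^1_{22}\ot I .$$
The transverse fields first appear in $J_2$, through the terms $X_1\ot Y_2^1+X_2\ot I$.

\end{document}
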